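\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\zoo}{\{0,1\}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\AC}{\mathsf{AC}^0}
\newcommand{\MA}{\mathit{MA}}
\newcommand{\HIT}{\mathrm{HIT}}
\newcommand{\cyl}{\mathrm{cyl}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Depth-Two Formulas at the Logarithmic Barrier]{Depth-Two Formulas at the Logarithmic Barrier\\ of Multiparty Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
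The strongest number-on-the-forehead lower bound known for an explicit problem $F\colon(\zoo^n)^k\to\zoo$ is $\Omega(n/2^k)$. The known bounds for constant-depth circuits have $4^k$ in place of $2^k$, and so stop at $k=\frac12\log n$ parties. We close this gap. For every $\delta>0$ and $k\le\log n$, we construct a polynomial-size CNF formula with randomized and nondeterministic communication complexity $\Omega(n^{1-\delta}/2^k)$, and another with nondeterministic complexity $\Omega(n/(2+\delta)^k)$. In particular, formulas of depth two remain hard for $(1-\epsilon)\log n$ parties, for every constant $\epsilon>0$.
\end{abstract}

\maketitle

\section{Introduction}

In the \emph{number-on-the-forehead} model of Chandra, Furst, and Lipton~\cite{CFL}, $k$ parties evaluate a function $F(x_1,\dots,x_k)$ of strings $x_i\in\zoo^n$, and the $i$th party sees every string except $x_i$. They communicate by writing bits on a common blackboard, and are charged for the number of bits written. We let $R_\epsilon(F)$ denote the cost of evaluating $F$ with shared randomness and error at most $\epsilon$. We let $N(F)$ and $\MA(F)$ denote the nondeterministic and Merlin--Arthur costs.

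The model becomes more powerful as $k$ grows, and much of its usefulness depends on how large a $k$ one can handle. For example, a lower bound for $k$ parties gives a lower bound for depth-three threshold circuits with bottom fan-in $k-1$~\cite{HG}. The record for an explicit function is $\Omega(n/2^k)$, due to Babai, Nisan, and Szegedy~\cite{BNS}. A polynomial lower bound for $k\ge\log n$ parties has been sought ever since, and this obstacle is known as the \emph{logarithmic barrier}.

A long line of work asks how close the simplest functions come to this record. The functions in question are those of $\AC$, which have circuits of constant depth and polynomial size, and especially the CNF and DNF formulas. Lee and Shraibman~\cite{LS} and Chattopadhyay and Ada~\cite{CA} proved polynomial lower bounds for set disjointness, a CNF formula, with any constant number of parties. Beame and Huynh~\cite{BH} reached $k=\Theta(\log n)$ with a circuit of larger depth. Sherstov~\cite{S12,S13} then proved a randomized lower bound of $\Omega(\sqrt n/2^kk)$ for set disjointness, and Rao and Yehudayoff~\cite{RY} a deterministic lower bound of $\Omega(n/4^k)$. Bun and Thaler~\cite{BT} obtained
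\begin{equation}\label{eq:previous}
R_{1/3}(F)=\Omega\!\left(\frac{n}{4^kk^2}\right)^{1-\delta}
\end{equation}
for every $\delta>0$, with an $\AC$ circuit whose depth depends on $\delta$. Finally, Sherstov~\cite{S22} proved~\eqref{eq:previous} for a polynomial-size CNF formula, along with the same bound on its nondeterministic complexity.

These results essentially settle the dependence on $n$. However, all of them are trivial by the time $k$ reaches $\frac12\log n$, which is only halfway to the barrier. The range $\frac12\log n\le k\le(1-\epsilon)\log n$ does contain problems that are hard, yet easy with nondeterminism, as shown by David, Pitassi, and Viola~\cite{DPV} and Gavinsky and Sherstov~\cite{GS}. Their functions are not known to be in $\AC$ for such $k$. To our knowledge, it has remained open whether any function in $\AC$ is hard in this range.

\subsection{Our results}

We show that depth two already suffices throughout the range. Here and below, the constants hidden by asymptotic notation may depend on $\delta$ but not on $n$ or $k$.

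\begin{thm}[Main result]\label{thm:main}
Fix $\delta>0$. For all $n$ and $k$ with $2\le k\le\log n$, there is an explicit problem $F\colon(\zoo^n)^k\to\zoo$, computable by a CNF formula of size $n^{O(1)}$ and width $O(k)$, such that
\[
R_{1/3}(F)=\Omega\!\left(\frac{n^{1-\delta}}{2^k}\right),\qquad
N(F)=\Omega\!\left(\frac{n^{1-\delta}}{2^k}\right),\qquad
\MA(F)=\Omega\!\left(\frac{n^{1-\delta}}{2^k}\right)^{1/2}.
\]
On the other hand, $N(\neg F)=O(\log n)$.
\end{thm}

\noindent Thus, up to a factor of $n^\delta$, a CNF formula achieves the best lower bound known for any explicit function. The randomized bound also holds for the DNF formula $\neg F$. The depth cannot be lowered, because a single clause or term has a two-bit protocol. Theorem~\ref{thm:main} also separates the $k$-party class $\mathsf{coNP}$ from $\mathsf{BPP}$, $\mathsf{NP}$, and $\mathsf{MA}$ by a CNF formula for all $k\le(1-\epsilon)\log n$. The previous range for such a formula was $k\le(\frac12-\epsilon)\log n$~\cite{S22}.

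For nondeterministic protocols, and hence for deterministic ones, we also obtain a bound that is linear in $n$.

\begin{thm}\label{thm:linear}
Fix $\delta>0$. For all $n$ and $k$ with $2\le k\le\log n$, there is an explicit problem $F\colon(\zoo^n)^k\to\zoo$, computable by a CNF formula of size $n\cdot2^{O(k)}$ and width $O(k)$, such that
\[
N(F)=\Omega\!\left(\frac{n}{(2+\delta)^k}\right).
\]
\end{thm}

\noindent This should be compared with the bound $\Omega(n/4^k)$ for set disjointness~\cite{RY}. With more depth, we come within $O(\log\log n)$ parties of the barrier, and we can also bound the discrepancy.

\begin{thm}\label{thm:deeper}
Fix $0<\delta<1$. For all $n$ and $k$ with $2\le k\le\log n$, there are explicit problems $F,F'\colon(\zoo^n)^k\to\zoo$, computable by polynomial-size circuits of depth $3$ and depth $O(1)$ respectively, such that
\[
\min\{R_{1/3}(F),N(F)\}=\Omega\!\left(\frac{n}{2^kk}\right)^{1-\delta},\qquad
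\log\frac1{\disc(F')}=\Omega\!\left(\frac{n}{2^kk}\right)^{1-\delta}.
\]
\end{thm}

\noindent As a consequence, simulating $\AC$ by a majority of symmetric gates of arbitrary gates requires exponential size even when the bottom fan-in is $(1-\epsilon)\log n$ (Corollary~\ref{cor:circuits}). We stress that our results reach the logarithmic barrier but do not cross it. They also give no new bound for set disjointness itself.

\subsection{Our techniques}

The bound~\eqref{eq:previous} is proved by composing a function of high approximate degree with a \emph{gadget}, namely set disjointness on about $4^k$ elements. We replace this gadget by a DNF formula with about $(2+\epsilon)^k$ variables per party. Its input is a matrix with $k$ columns over an alphabet of size $q$, and it asks whether some row belongs to a fixed code $C$. We call such a row a \emph{hit}.

Informally, $4^k$ is the product of two factors of $2^k$. The first is the price of applying the Cauchy--Schwarz inequality $k$ times, and we pay it as well. The second arises because each application makes two copies of a column, and a row cancels out if its two copies agree. A row survives all $k$ steps with probability $\kappa=(1-1/q)^k$, which is $2^{-k}$ for bits but $2^{-\epsilon k}$ for a large constant $q$. We cannot afford a growing alphabet, since the formula has a term for every codeword. This leaves a difficulty. Under the uniform distribution only a $\kappa$ fraction of the hits survive, so one needs about $1/\kappa$ hits to get any bound. A DNF formula, however, only tells zero hits from one.

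Our solution is to make the codewords rarer than the other rows, by a factor of about $\kappa$. When a column is copied conditionally on the rest of the input, the weight of a hit then grows by a factor of almost $q/(q-1)$. Over $k$ steps, this makes up for nearly all of the cancellation. The conditional copies have a complicated distribution, but we never compute it. At each step we keep a simple part of it and pay for the remainder in $\ell_1$ norm. Finally, we give the hits a complex phase, and use Cauchy's estimate to isolate the difference between zero hits and one.

The repeated use of Cauchy--Schwarz is due to Babai et al.~\cite{BNS}; see also~\cite{CT,Raz,VW}. Conditional copying under a nonproduct distribution, and the passage from an XOR lemma for a gadget to communication lower bounds, come from Sherstov~\cite{S12}. Theorem~\ref{thm:linear} follows Rao and Yehudayoff~\cite{RY} in using a correlation bound to show that monochromatic cylinder intersections are small. The outer functions in our compositions are taken from~\cite{S22,SW}. What is new is the gadget and its analysis.

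Section~\ref{sec:prelim} collects the necessary background. We construct and analyze the gadget in Section~\ref{sec:gadget} and derive a lifting theorem for it in Section~\ref{sec:lifting}. Theorems~\ref{thm:main}--\ref{thm:deeper} are proved in Section~\ref{sec:formulas}.

\section{Preliminaries}\label{sec:prelim}

\subsection{General}

Logarithms are to base $2$, and $k\ge2$ throughout. The Hamming distance between two strings is denoted $\dist(\cdot,\cdot)$, and the number of nonzero symbols in a string $\omega$ is denoted $|\omega|$. For complex functions $\phi,\psi$ on a finite set, we write
\[
\|\phi\|_1=\sum_x|\phi(x)|,\qquad \|\phi\|_\infty=\max_x|\phi(x)|,\qquad \langle\phi,\psi\rangle=\sum_x\phi(x)\psi(x).
\]
Note that the last expression involves no conjugation. Tensor products are given by $(\phi\otimes\psi)(x,y)=\phi(x)\psi(y)$, and probability distributions are treated as real functions. A function $\phi$ on $\zoo^r$ has the Fourier expansion $\phi(z)=\sum_S\hat\phi(S)\prod_{i\in S}(-1)^{z_i}$.

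The \emph{size} of a CNF or DNF formula is its number of clauses or terms, and its \emph{width} is the largest number of literals in any of them. For $f\colon\zoo^r\to\zoo$ and a Boolean function $g$, we write $f\circ g$ for the function $f(g(X_1),\dots,g(X_r))$. Our constructions are explicit in the sense that they take polynomial time, given the explicit functions of Theorems~\ref{thm:sherstov} and~\ref{thm:sw} below.

\subsection{Approximation by polynomials}

Let $f\colon\zoo^r\to\zoo$. We use three measures, each defined as the least degree of a real polynomial $p$ with a certain property.
\begin{itemize}
\item For the \emph{approximate degree} $\deg_\alpha(f)$, we require $\|f-p\|_\infty\le\alpha$.
\item For the \emph{one-sided approximate degree} $\deg^+(f)$, we require $|p|\le1/3$ on $f^{-1}(0)$ and $p\ge2/3$ on $f^{-1}(1)$.
\item For the \emph{threshold degree} $\deg_\pm(f)$, we require $(-1)^fp>0$ everywhere.
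\end{itemize}
The following is a special case of~\cite[Theorem~1.4]{S22}.

\begin{thm}[Sherstov]\label{thm:sherstov}
Fix $\epsilon>0$. For every $r$, there is an explicit CNF formula $f$ on $r$ variables, of size $r^{O(1)}$ and width $O(1)$, with $\deg^+(f)=\Omega(r^{1-\epsilon})$.
\end{thm}

\noindent We may assume that every literal in this formula is negated. Indeed, start from the formula on $\lfloor r/2\rfloor$ variables and replace each positive literal $z_i$ by $\neg y_i$, where $y_i$ is a new variable. The substitution $y_i=1-z_i$ recovers the original function, so $\deg^+$ has not decreased.

For the discrepancy bound we need the main result of~\cite{SW}, together with the dual characterization of threshold degree~\cite{ABFR}.

\begin{thm}[Sherstov and Wu]\label{thm:sw}
Fix $\epsilon>0$. There is an explicit family of functions $f\colon\zoo^r\to\zoo$ in $\AC$ with $\deg_\pm(f)=\Omega(r^{1-\epsilon})$.
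\end{thm}

\begin{fact}\label{fact:dual}
If $\deg_\pm(f)\ge d$, then there is a real function $\psi$ on $\zoo^r$ such that $\|\psi\|_1=1$, $(-1)^f\psi\ge0$, and $\langle\psi,p\rangle=0$ for every polynomial $p$ of degree less than $d$.
\end{fact}

\subsection{Multiparty communication}

We refer to~\cite{KN} for background. The output of a protocol is determined by the blackboard and the shared randomness. A nondeterministic protocol begins with a guess of fixed length, which counts toward its cost, and then proceeds deterministically. It must accept for some guess if $F=1$, and for no guess if $F=0$. In a Merlin--Arthur protocol the guess is followed by a randomized protocol. It must accept with probability at least $2/3$ for some guess if $F=1$, and with probability at most $1/3$ for every guess if $F=0$. A nonconstant function has cost at least $1$ in each of these models.

Our inputs will be matrices with $k$ columns over an alphabet $\Sigma$, with the $i$th column on the forehead of the $i$th party. When $\Sigma=\F_2^\ell$, a matrix with $m$ rows amounts to $m\ell$ bits per forehead.

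\subsection{Cylinder intersections}

A \emph{cylinder intersection} is a product $\chi=\chi_1\cdots\chi_k$ of $\zoo$-valued functions, where $\chi_i$ does not depend on the $i$th column. Fixing some rows of the input leaves a cylinder intersection in the other rows. For a real function $P$, let $\|P\|_\cyl$ be the least value of $\sum|a_\chi|$ over all ways of writing $P=\sum a_\chi\chi$ in terms of cylinder intersections. The \emph{discrepancy} of $F$ is
\[
\disc(F)=\min_\mu\max_\chi|\langle(-1)^F\mu,\chi\rangle|,
\]
where $\mu$ ranges over probability distributions and $\chi$ over cylinder intersections.

\begin{fact}[Babai, Nisan, and Szegedy]\label{fact:cyl}
A deterministic protocol of cost $c$ partitions the inputs into at most $2^c$ cylinder intersections, on each of which its output is constant. Consequently, the acceptance probability $P$ of a randomized protocol of cost $c$ satisfies $\|P\|_\cyl\le2^c$, and $F^{-1}(1)$ is a union of at most $2^{N(F)}$ cylinder intersections.
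\end{fact}

Call $P$ a \emph{separator} for $F$ if $|P|\le1/4$ on $F^{-1}(0)$ and $P\ge3/4$ on $F^{-1}(1)$. The next observation is standard (cf.~\cite{GS}) and lets us treat three models at once.

\begin{prop}\label{prop:separator}
Every problem $F$ has a separator $P$ with $\|P\|_\cyl\le2^c$, for each of $c=N(F)$, $c=O(R_{1/3}(F))$, and $c=O(\MA(F)^2)$.
\end{prop}

\begin{proof}
In the nondeterministic case, add up the cylinder intersections that cover $F^{-1}(1)$. Now take a Merlin--Arthur protocol with a guess of $c_1$ bits and a randomized phase of cost $c_2$. Repeating the randomized phase $O(c_1+1)$ times reduces its error to $2^{-c_1-2}$. The sum of the resulting acceptance probabilities over all $2^{c_1}$ guesses is a separator, with $c=c_1+O((c_1+1)c_2)$. Randomized protocols are the case $c_1=0$.
\end{proof}

\section{The gadget}\label{sec:gadget}

In this section we define the gadget and prove an XOR lemma for it. Throughout, $\Sigma$ is an alphabet of size $q\ge2$, the parameter $\eta$ satisfies $0<\eta\le1/8$, and
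\[
\kappa=\left(1-\frac1q\right)^k.
\]

\subsection{Scattered codes}

We need a code of density a little below $2^{-k}$ in which no codeword has many close neighbors.

\begin{defn}
A set $C\subseteq\Sigma^k$ of density $\rho=|C|/q^k$ is \emph{$\eta$-scattered} if
\begin{gather}
\eta\,2^{-k-1}\le\rho\le2^{-k-2},\label{eq:density}\\
\sum_{c'\in C\setminus\{c\}}(q-1)^{-\dist(c,c')}\le\eta\qquad\text{for every }c\in C.\label{eq:crowding}
\end{gather}
\end{defn}

\noindent Such codes exist over alphabets of constant size, by a Gilbert--Varshamov argument.

\begin{lem}\label{lem:code}
Let $\Sigma=\F_2^\ell$ with $\ell\ge2$. Then an $\eta$-scattered set $C\subseteq\Sigma^k$ exists and can be found in time $q^{O(k)}$.
\end{lem}

\begin{proof}
For an $\F_2$-subspace $V\subseteq\Sigma^k$, put $\Lambda(V)=\sum_{c\in V\setminus\{0\}}(q-1)^{-|c|}$. This is the left-hand side of~\eqref{eq:crowding} for $C=V$, at every codeword. Grouping the vectors by their support gives $\Lambda(\Sigma^k)=2^k-1$.

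If $V\ne\{0\}$, then a random hyperplane of $V$ contains a given nonzero vector with probability less than $1/2$. Hence some hyperplane $V'$ has $\Lambda(V')\le\Lambda(V)/2$, and we can find it by exhaustive search. Starting from $\Sigma^k$, take this step $b=\lceil k+\log(1/\eta)\rceil$ times, stopping early if the space becomes $\{0\}$. The resulting space $C$ has $\Lambda(C)\le2^{k-b}\le\eta$. Its density is $\max\{2^{-b},q^{-k}\}$, which satisfies~\eqref{eq:density} because $\eta2^{-k-1}\le2^{-b}\le2^{-k-3}$ and $q^{-k}\le4^{-k}\le2^{-k-2}$.
\end{proof}

Over a large alphabet there is a simpler choice, which we use only for Theorem~\ref{thm:deeper}. It is an AND of parities, as in the function of Razborov and Wigderson~\cite{RW}.

\begin{lem}\label{lem:zerosum}
Let $\Sigma=\F_2^\ell$ with $\ell=\lceil k+\log(1/\eta)\rceil$. Then $C=\{a\in\Sigma^k:a_1+\dots+a_k=0\}$ is $\eta$-scattered, and $\kappa\ge1/2$.
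\end{lem}

\begin{proof}
We have $2^k/\eta\le q\le2^{k+1}/\eta$ and $\rho=1/q$, which gives~\eqref{eq:density}. For a nonempty set $W$ of coordinates, at most $(q-1)^{|W|-1}$ codewords differ from $c$ exactly on $W$. The sum in~\eqref{eq:crowding} is therefore at most $(2^k-1)/(q-1)\le2^k/q\le\eta$. Finally, $\kappa\ge1-k/q\ge1/2$.
\end{proof}

\subsection{A correlation bound}

Fix an $\eta$-scattered set $C$ of density $\rho$. Let $\nu_0$ and $\nu_1$ be the uniform distributions on $\Sigma^k\setminus C$ and on $C$, respectively, and put
\begin{equation}\label{eq:t}
t=\frac{\eta\kappa\rho}{1-\rho}.
\end{equation}
By~\eqref{eq:density},
\begin{equation}\label{eq:t-bounds}
\eta^2\kappa\,2^{-k-1}\le t\le\frac1{120}.
\end{equation}
The following theorem is the technical core of the paper.

\begin{thm}\label{thm:correlation}
Let $\zeta_1,\dots,\zeta_m$ be complex numbers of modulus $1$. Then every cylinder intersection $\chi$ on $(\Sigma^k)^m$ satisfies
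\[
\left|\left\langle\bigotimes_{l=1}^m(\nu_0+t\zeta_l\nu_1),\,\chi\right\rangle\right|\le\prod_{l=1}^m\bigl(1+t\re\zeta_l+4\eta t\bigr).
\]
\end{thm}

\noindent The triangle inequality alone gives $(1+t)^m$, whereas the constant function $\chi=1$ achieves $\prod|1+t\zeta_l|$. The theorem says that, up to the term $4\eta t$, no cylinder intersection does better than the constant one.

We first describe the measures that we keep after each application of Cauchy--Schwarz. For $j=0,1,\dots,k$, let $\Omega_j=(\Sigma^2)^j\times\Sigma^{k-j}$ be the set of rows whose first $j$ entries have been doubled. A point
\[
v=\bigl((a_1^0,a_1^1),\dots,(a_j^0,a_j^1),a_{j+1},\dots,a_k\bigr)\in\Omega_j
\]
has \emph{corners} $v^\omega=(a_1^{\omega_1},\dots,a_j^{\omega_j},a_{j+1},\dots,a_k)$, indexed by $\omega\in\zoo^j$. Let $H(v)=\{\omega:v^\omega\in C\}$. This is a set of indices, so equal corners are counted separately. Define weights by
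\[
\beta_0=\eta\kappa,\qquad\beta_j=\frac{q\beta_{j-1}}{q-1+\beta_{j-1}}.
\]
The recurrence can be rewritten as $1/\beta_j-1=(1-1/q)(1/\beta_{j-1}-1)$. It follows that $0<\beta_j\le1$ for all $j$, and that $1/\beta_k-1\le\kappa/\beta_0=1/\eta$. In particular,
\begin{equation}\label{eq:beta}
\beta_k\ge\frac{\eta}{1+\eta}\ge(1-\eta)\eta.
\end{equation}
For $|\zeta|=1$, define $\gamma_{j,\zeta}\colon\Omega_j\to\mathbb C$ by
\[
\gamma_{j,\zeta}(v)=\frac1{q^{k+j}}\cdot
\begin{cases}
1&\text{if }H(v)=\varnothing,\\
\beta_j\,\zeta^{(-1)^{|\omega|}}&\text{if }H(v)=\{\omega\},\\
0&\text{if }|H(v)|\ge2.
\end{cases}
\]
The norm $M_j=\|\gamma_{j,\zeta}\|_1$ does not depend on $\zeta$. For $j=0$, we have
\begin{equation}\label{eq:gamma0}
\gamma_{0,\zeta}=(1-\rho)(\nu_0+t\zeta\nu_1),\qquad M_0=(1-\rho)(1+t).
\end{equation}

For $1\le j\le k$, write a point of $\Omega_{j-1}$ as $(u,a)$, where $a$ is its $j$th entry and $u$ is everything else. Points of $\Omega_j$ are then triples $(u,a,a')$. Put $w_j(u)=\sum_a|\gamma_{j-1,\zeta}(u,a)|$, which again does not depend on $\zeta$. The \emph{conditional copy} of $\gamma_{j-1,\zeta}$ is
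\[
\tilde\gamma_{j,\zeta}(u,a,a')=\frac{\gamma_{j-1,\zeta}(u,a)\,\overline{\gamma_{j-1,\zeta}(u,a')}}{w_j(u)},
\]
taken to be $0$ when $w_j(u)=0$. The next lemma shows that $\gamma_{j,\zeta}$ can be split off from the conditional copy without any loss in $\ell_1$ norm.

\begin{lem}\label{lem:split}
For $1\le j\le k$, we have $\|\tilde\gamma_{j,\zeta}-\gamma_{j,\zeta}\|_1=M_{j-1}-M_j$.
\end{lem}

\begin{proof}
Since $\|\tilde\gamma_{j,\zeta}\|_1=\sum_uw_j(u)=M_{j-1}$, it suffices to show that $\tilde\gamma_{j,\zeta}/\gamma_{j,\zeta}$ is a real number no smaller than $1$ wherever $\gamma_{j,\zeta}\ne0$. Put $s=q^{-(k+j-1)}$, so that $|\gamma_{j-1,\zeta}|\le s$. Observe that
\[
H(u,a,a')=\{(\omega,0):\omega\in H(u,a)\}\cup\{(\omega,1):\omega\in H(u,a')\}.
\]
If this set is empty, then $w_j(u)\le qs$ gives
\[
\tilde\gamma_{j,\zeta}(u,a,a')=\frac{s^2}{w_j(u)}\ge\frac sq=\gamma_{j,\zeta}(u,a,a').
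\]
Suppose instead that it has a single element $(\omega,b)$. One of the two factors in the numerator of $\tilde\gamma_{j,\zeta}$ is then $s$. The other is $s\beta_{j-1}\zeta^{(-1)^{|\omega|}}$, conjugated if $b=1$. So $\tilde\gamma_{j,\zeta}$ has phase $\zeta^{(-1)^{|\omega|+b}}$, as does $\gamma_{j,\zeta}$. Moreover, one of the $q$ terms of $w_j(u)$ equals $s\beta_{j-1}$, and the others are at most $s$. Therefore
\[
|\tilde\gamma_{j,\zeta}(u,a,a')|\ge\frac{s^2\beta_{j-1}}{s(q-1+\beta_{j-1})}=\frac sq\,\beta_j=|\gamma_{j,\zeta}(u,a,a')|.\qedhere
\]
\end{proof}

We also need some estimates for the last level. Let $P_0$ and $P_1$ be the probabilities that $|H(v)|=0$ and $|H(v)|=1$, for a uniformly random $v\in\Omega_k$.

\begin{lem}\label{lem:isolated}
We have $P_0\ge3/4$ and $P_1\ge(1-\eta)\,2^k\kappa\rho$.
\end{lem}

\begin{proof}
Every corner is uniformly distributed, so $1-P_0\le2^k\rho\le1/4$. Now consider the event that $v^{0\cdots0}\in C$ and $a_i^0\ne a_i^1$ for all $i$. It has probability $\kappa\rho$. Condition on this event and on the value $c$ of $v^{0\cdots0}$. Then $v^\omega$ is uniform among the $(q-1)^{|\omega|}$ strings that differ from $c$ exactly on the support of $\omega$. The expected number of further elements of $H(v)$ is therefore the sum in~\eqref{eq:crowding}, which is at most $\eta$. Hence $H(v)=\{0\cdots0\}$ with probability at least $(1-\eta)\kappa\rho$. By symmetry, the same bound holds for each of the $2^k$ singletons.
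\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:correlation}]
Call a function on $\Omega_j^m$ a \emph{$j$-test} if it has the form $\theta\prod_{i>j}\chi_i$, where $\theta$ is a constant, $\chi_i$ does not depend on the $i$th column, and all factors are complex and bounded by $1$ in modulus. Cylinder intersections are $0$-tests, and $k$-tests are constants. Fixing some of the rows of a $j$-test leaves a $j$-test. Put
\[
G(\zeta)=\beta_kP_1(1-\re\zeta).
\]
We will prove, by downward induction on $j$, that for all $m\ge0$, all $\zeta_1,\dots,\zeta_m$ of modulus $1$, and all $j$-tests $\chi$,
\begin{equation}\label{eq:induction}
\left|\left\langle\bigotimes_{l=1}^m\gamma_{j,\zeta_l},\,\chi\right\rangle\right|\le\prod_{l=1}^m\bigl(M_j-2^{j-k}G(\zeta_l)\bigr).
\end{equation}
The case $m=1$ of this statement shows that the factors on the right are nonnegative.

Consider first $j=k$. Exchanging $a_1^0$ and $a_1^1$ flips the parity of $|\omega|$ in the event $H(v)=\{\omega\}$. So the phases $\zeta$ and $\bar\zeta$ occur equally often, and
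\[
\sum_v\gamma_{k,\zeta}(v)=P_0+\beta_kP_1\re\zeta=M_k-G(\zeta).
\]
This number is positive because $P_0\ge3/4$. Since $\chi$ is a constant of modulus at most $1$, we obtain~\eqref{eq:induction}.

Now assume~\eqref{eq:induction} for some $j\ge1$, and let $\chi=\chi_j\chi'$ be a $(j-1)$-test, where $\chi'=\theta\prod_{i>j}\chi_i$. Write its argument as $(U,A)$, where $A$ is the $j$th column and $U=(u_1,\dots,u_m)$ is the rest. Put $\Gamma=\bigotimes_l\gamma_{j-1,\zeta_l}$ and $W(U)=\prod_lw_j(u_l)$. The factor $\chi_j$ depends only on $U$, so
\begin{align}
|\langle\Gamma,\chi\rangle|^2
&\le\left(\sum_U\left|\sum_A\Gamma(U,A)\chi'(U,A)\right|\right)^2\notag\\
&\le\left(\sum_UW(U)\right)\sum_{U:W(U)>0}\frac1{W(U)}\left|\sum_A\Gamma(U,A)\chi'(U,A)\right|^2\notag\\
&=M_{j-1}^m\left\langle\bigotimes_{l=1}^m\tilde\gamma_{j,\zeta_l},\,\chi''\right\rangle,\label{eq:cs}
\end{align}
where the second step is the Cauchy--Schwarz inequality and $\chi''(U,A,A')=\chi'(U,A)\overline{\chi'(U,A')}$. Note that $\chi''$ is a $j$-test.

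Write $\tilde\gamma_{j,\zeta_l}=\gamma_{j,\zeta_l}+\Delta_l$ and expand the tensor product. There is one term for each set $I$ of rows that use $\Delta_l$. In that term, fix the rows in $I$, apply~\eqref{eq:induction} to the other rows, and then sum over the fixed rows. By Lemma~\ref{lem:split},
\begin{align*}
\left|\left\langle\bigotimes_{l=1}^m\tilde\gamma_{j,\zeta_l},\,\chi''\right\rangle\right|
&\le\sum_{I\subseteq\{1,\dots,m\}}(M_{j-1}-M_j)^{|I|}\prod_{l\notin I}\bigl(M_j-2^{j-k}G(\zeta_l)\bigr)\\
&=\prod_{l=1}^m\bigl(M_{j-1}-2^{j-k}G(\zeta_l)\bigr).
\end{align*}
Substituting this in~\eqref{eq:cs} and using $\sqrt{M(M-x)}\le M-x/2$ gives~\eqref{eq:induction} for $j-1$. This completes the induction.

It remains to evaluate the bound for $j=0$. By~\eqref{eq:t}, \eqref{eq:beta}, and Lemma~\ref{lem:isolated},
\[
2^{-k}\beta_kP_1\ge(1-\eta)^2\eta\kappa\rho\ge(1-2\eta)(1-\rho)t.
\]
Hence
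\[
\frac{M_0-2^{-k}G(\zeta)}{1-\rho}\le1+t-(1-2\eta)\,t\,(1-\re\zeta)\le1+t\re\zeta+4\eta t.
\]
The theorem now follows from~\eqref{eq:gamma0} and~\eqref{eq:induction}.
\end{proof}

\subsection{An XOR lemma}

Our gadget is the function $\HIT_{C,m}\colon(\Sigma^k)^m\to\zoo$ that equals $1$ if and only if some row of its input belongs to $C$. When $\Sigma=\F_2^\ell$, it is a DNF formula of size $m|C|$ and width $k\ell$. Define
\[
\mu_0=\nu_0^{\otimes m},\qquad
\mu_1=\frac1m\sum_{l=1}^m\nu_0^{\otimes(l-1)}\otimes\nu_1\otimes\nu_0^{\otimes(m-l)}.
\]
Thus $\mu_b$ is a probability distribution on $\HIT_{C,m}^{-1}(b)$, for $b=0,1$.

\begin{thm}\label{thm:xor}
Let $C$ be $\eta$-scattered, and let $m=\lceil1/(4\eta t)\rceil$. Then
\begin{equation}\label{eq:m}
m\le\frac{2^k}{\kappa\,\eta^3},
\end{equation}
and for every $s\ge0$ and every cylinder intersection $\chi$ on $s$ copies of the gadget's input,
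\[
\bigl|\bigl\langle(\mu_1-\mu_0)^{\otimes s},\chi\bigr\rangle\bigr|\le(12\eta)^s.
\]
\end{thm}

\noindent The corresponding result for set disjointness~\cite[Theorem~4.2]{S12} uses on the order of $4^k/\eta^2$ rows. Our dependence on $\eta$ is slightly worse, but $4^k$ is replaced by $2^k/\kappa=(2q/(q-1))^k$.

\begin{proof}
The bound~\eqref{eq:m} is immediate from~\eqref{eq:t-bounds}. Consider the entire function
\[
\Phi(z_1,\dots,z_s)=\left\langle\bigotimes_{i=1}^s\e^{-mz_i}(\nu_0+z_i\nu_1)^{\otimes m},\,\chi\right\rangle.
\]
We have
\[
\e^{-mz}(\nu_0+z\nu_1)^{\otimes m}=\mu_0+mz(\mu_1-\mu_0)+O(z^2).
\]
So the coefficient of $z_1\cdots z_s$ in $\Phi$ is $m^s\langle(\mu_1-\mu_0)^{\otimes s},\chi\rangle$. When $|z_1|=\dots=|z_s|=t$, Theorem~\ref{thm:correlation} applied to all $sm$ rows gives
\[
|\Phi(z_1,\dots,z_s)|\le\prod_{i=1}^s\e^{-m\re z_i}(1+\re z_i+4\eta t)^m\le\e^{4\eta tms}\le3^s,
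\]
where the last step uses $4\eta tm\le1+4\eta t\le1+1/240$. By Cauchy's estimate, the coefficient is at most $(3/t)^s$ in absolute value. Dividing by $m^s$ and using $1/(mt)\le4\eta$ completes the proof.
\end{proof}

\section{Lifting}\label{sec:lifting}

We now convert lower bounds on polynomial degree into lower bounds on communication, following the method of~\cite{S12}. Fix integers $1\le d\le r$ and put
\begin{equation}\label{eq:eta}
\eta=\frac d{36r}.
\end{equation}
Let $C$ be any $\eta$-scattered set, and let $g=\HIT_{C,m}$ with $m$ as in Theorem~\ref{thm:xor}. For $z\in\zoo^r$, the distribution $\mu_z=\mu_{z_1}\otimes\dots\otimes\mu_{z_r}$ is supported on inputs where the $r$ gadgets take the values $z_1,\dots,z_r$. For a real function $P$ of these inputs, define
\[
(LP)(z)=\langle\mu_z,P\rangle.
\]

\begin{lem}\label{lem:average}
For every $P$, there is a polynomial $p$ of degree less than $d$ such that $\|LP-p\|_\infty\le2^{1-d}\|P\|_\cyl$.
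\end{lem}

\begin{proof}
By linearity, it suffices to treat a single cylinder intersection $\chi$. The Fourier coefficient $\widehat{L\chi}(S)$ is the pairing of $\chi$ with a tensor product. The $i$th factor of that product is $(\mu_0-\mu_1)/2$ if $i\in S$, and the probability distribution $(\mu_0+\mu_1)/2$ otherwise. Fixing the gadgets outside $S$ and applying Theorem~\ref{thm:xor} gives
\[
|\widehat{L\chi}(S)|\le(6\eta)^{|S|}=\left(\frac d{6r}\right)^{|S|}.
\]
Let $p$ be the part of the Fourier expansion of order less than $d$. Since $\binom ri\le(\e r/d)^i$ for $i\ge d$,
\[
\|L\chi-p\|_\infty\le\sum_{i=d}^r\binom ri\left(\frac d{6r}\right)^i\le\sum_{i\ge d}\left(\frac\e6\right)^i\le2^{1-d}.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:lifting}
Let $f\colon\zoo^r\to\zoo$, and let $F=f\circ g$.
\begin{enumerate}
\item[(i)] If $\deg_\alpha(f)\ge d$ and $0\le\epsilon<\alpha$, then $2^{R_\epsilon(F)}\ge(\alpha-\epsilon)2^{d-1}$.
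\item[(ii)] If $\deg^+(f)\ge d$, then $R_{1/3}(F)=\Omega(d)$, $N(F)=\Omega(d)$, and $\MA(F)=\Omega(\sqrt d)$.
\item[(iii)] If $\deg_\pm(f)\ge d$, then $\disc(F)\le2^{1-d}$.
\end{enumerate}
The constants in \textup{(ii)} are absolute.
\end{thm}

\begin{proof}
(i) Let $P$ be the acceptance probability of an $\epsilon$-error protocol of cost $c$. Then $\|LP-f\|_\infty\le\epsilon$. By Fact~\ref{fact:cyl} and Lemma~\ref{lem:average}, some polynomial of degree less than $d$ approximates $f$ within $\epsilon+2^{c+1-d}$. This quantity must exceed $\alpha$.

(ii) Let $P$ be a separator for $F$ with $\|P\|_\cyl\le2^c$. Then $|LP|\le1/4$ on $f^{-1}(0)$ and $LP\ge3/4$ on $f^{-1}(1)$. If $2^{c+1-d}\le1/12$, then Lemma~\ref{lem:average} would give $\deg^+(f)<d$. So $c>d-5$, and the claim follows from Proposition~\ref{prop:separator}. The additive constant is harmless because $F$ is nonconstant.

(iii) Take $\psi$ from Fact~\ref{fact:dual}, and let $\mu=\sum_z|\psi(z)|\mu_z$. This is a probability distribution with $(-1)^F\mu=\sum_z\psi(z)\mu_z$. For a cylinder intersection $\chi$ and the polynomial $p$ given by Lemma~\ref{lem:average},
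\[
|\langle(-1)^F\mu,\chi\rangle|=|\langle\psi,L\chi\rangle|=|\langle\psi,L\chi-p\rangle|\le2^{1-d}.\qedhere
\]
\end{proof}

\section{Formulas and circuits}\label{sec:formulas}

It remains to choose the parameters. We may assume that the lower bound to be proved exceeds any given constant, since otherwise a single variable serves as the hard function. We may also construct a problem with fewer than $n$ bits per forehead and pad it with unused variables.

\subsection{Depth two}

We begin with the linear bound, which needs only Theorem~\ref{thm:correlation}.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Fix a constant $\ell\ge2$ such that $q=2^\ell$ satisfies $2q/(q-1)\le2+\delta$. Put $\eta=1/8$, take $C$ from Lemma~\ref{lem:code}, and let $m=\lfloor n/\ell\rfloor$. The function $F=\neg\HIT_{C,m}$ is a CNF formula of size at most $nq^k$ and width $k\ell$.

Let $\chi$ be a cylinder intersection contained in $F^{-1}(1)$. It vanishes on every matrix that has a row in $C$. So Theorem~\ref{thm:correlation} with $\zeta_1=\dots=\zeta_m=-1$ gives
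\[
\langle\nu_0^{\otimes m},\chi\rangle=\langle(\nu_0-t\nu_1)^{\otimes m},\chi\rangle\le\left(1-\frac t2\right)^m.
\]
Since $F^{-1}(1)$ has probability $1$ under $\nu_0^{\otimes m}$, Fact~\ref{fact:cyl} yields $2^{N(F)}\ge\e^{tm/2}$. By~\eqref{eq:t-bounds}, we have $t\ge\kappa2^{-k-7}\ge2^{-7}(2+\delta)^{-k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume $\delta<1$ and put $\epsilon=\delta/5$. Fix a constant $\ell\ge2$ such that $q=2^\ell$ satisfies $q/(q-1)\le2^\epsilon$. Then $1/\kappa\le2^{\epsilon k}\le n^\epsilon$.

For an integer $r\le n$ to be chosen shortly, let $f$ be the formula of Theorem~\ref{thm:sherstov} on $r$ variables, with all literals negated. Let $d=\deg^+(f)=\Omega(r^{1-\epsilon})$. Define $\eta$ by~\eqref{eq:eta}, take $C$ from Lemma~\ref{lem:code}, and let $F=f\circ g$ with $g=\HIT_{C,m}$ as in Section~\ref{sec:lifting}. By~\eqref{eq:m},
\[
m=O\!\left(\frac{2^kr^{3\epsilon}}{\kappa}\right)=O(2^kn^{4\epsilon}).
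\]
So each forehead holds $rm\ell\le c\,r\,2^kn^{4\epsilon}$ bits, for a constant $c\ge1$ that depends only on $\delta$. Choose $r=\lfloor n^{1-4\epsilon}/(c2^k)\rfloor$. Then each forehead holds at most $n$ bits, and
\[
d=\Omega\!\left(\frac r{n^\epsilon}\right)=\Omega\!\left(\frac{n^{1-\delta}}{2^k}\right).
\]
The three lower bounds now follow from Theorem~\ref{thm:lifting}(ii).

We next write $F$ as a CNF formula. Let $h=O(1)$ be the width of $f$. Each clause of $f$ becomes a disjunction of at most $h$ copies of $\neg g$, and $\neg g$ is a CNF formula of size at most $mq^k\le n^{1+\ell}$ and width $k\ell$. By distributivity, that disjunction is a CNF formula of size at most $n^{(1+\ell)h}$ and width at most $hk\ell$. Hence $F$ has size $n^{O(1)}$ and width $O(k)$. The construction takes polynomial time because $q^k\le n^\ell$.

Finally, to certify that $F=0$, the parties guess a falsified clause. The first party checks the literals that it sees, and the second party checks the rest. This shows that $N(\neg F)=O(\log n)$.
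\end{proof}

\subsection{Larger depth}

Once depth three is allowed, we no longer need to list the codewords, and the alphabet can grow.

\begin{proof}[Proof of Theorem~\ref{thm:deeper}]
Put $\epsilon=\delta/5$. For $F$, let $f$ be the formula of Theorem~\ref{thm:sherstov} on $r$ variables, with all literals negated, and let $d=\deg^+(f)$. For $F'$, let $f$ be the function of Theorem~\ref{thm:sw}, and let $d=\deg_\pm(f)$. In both cases $d=\Omega(r^{1-\epsilon})$. Define $\eta$ by~\eqref{eq:eta}, take $C$ from Lemma~\ref{lem:zerosum}, and form $f\circ g$ as in Section~\ref{sec:lifting}.

Now $\kappa\ge1/2$, so $m=O(2^kr^{3\epsilon})$. Also $\ell=O(k+\log r)=O(kr^\epsilon)$. Each forehead therefore holds $rm\ell=O(r^{1+4\epsilon}2^kk)$ bits, which is at most $n$ for a suitable $r=\Theta(n/2^kk)^{1/(1+4\epsilon)}$. Since $(1-\epsilon)/(1+4\epsilon)\ge1-5\epsilon$, we obtain $d=\Omega(n/2^kk)^{1-\delta}$. The lower bounds follow from parts (ii) and (iii) of Theorem~\ref{thm:lifting}.

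Membership in $C$ is a conjunction of $\ell$ parity checks on $k$ bits each, and so is a CNF formula of size at most $\ell2^k\le n^2$. Thus $g$ is a disjunction of $m\le n$ CNF formulas of polynomial size. This places $F'$ in $\AC$. As for $F$, its negation is a disjunction of polynomially many conjunctions, each of $O(1)$ copies of $g$. By distributivity, $\neg F$ is a disjunction of polynomially many CNF formulas of polynomial size. So $F$ has a circuit of depth three and polynomial size.
\end{proof}

We close with the application to circuits, which uses the simulation of H\aa stad and Goldmann~\cite{HG}. A $\mathrm{MAJ}\circ\mathrm{SYM}\circ\mathrm{ANY}$ circuit has a majority gate at the top, symmetric gates in the middle, and arbitrary gates at the bottom. Its size is its number of wires.

\begin{cor}\label{cor:circuits}
For every $0<\epsilon<1$, there is an explicit family of functions in $\AC$ such that every $\mathrm{MAJ}\circ\mathrm{SYM}\circ\mathrm{ANY}$ circuit with bottom fan-in at most $(1-\epsilon)\log\nu$ for the function on $\nu$ variables has size $\exp(\nu^{\Omega(1)})$.
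\end{cor}

\begin{proof}
Take $F'$ from Theorem~\ref{thm:deeper} with $\delta=1/2$ and $k=\lfloor(1-\epsilon/2)\log n\rfloor$. It has $\nu=kn$ variables and discrepancy $\exp(-n^{\Omega(1)})$. For large $n$, the bottom fan-in is less than $k$, so some party can evaluate each bottom gate.

Suppose that the circuit has size $s$, and let $y_1,\dots,y_T$ be the inputs to its top gate. To evaluate $y_i$, assign each of its bottom gates to a party who can evaluate it, and let each party announce how many of its gates output $1$. This costs $c=k\lceil\log(s+1)\rceil$ bits, so $\|(-1)^{y_i}\|_\cyl\le2^c$. Since $F'=1$ exactly when $\sum y_i>T/2$, we have
\[
(-1)^{F'}\left(\frac12+\sum_{i=1}^T(-1)^{y_i}\right)\ge\frac12
\]
on every input. Averaging over a distribution that attains the discrepancy gives $1/2\le(1+s2^c)\disc(F')$. Hence $\log s\ge n^{\Omega(1)}/k=\nu^{\Omega(1)}$.
\end{proof}

\end{document}
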